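\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\renewcommand{\P}{\mathbb P}

\title{Random embeddings of bounded degree graphs above the Dirac threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Minimum degree conditions that force a Hamilton cycle, a clique factor or a bounded degree spanning tree are known to force an optimally spread distribution on its copies as well. Bastide, Legrand-Duchesne and M\"uyesser raised the possibility that this holds for every Dirac-type result. We settle the question for bounded degree target graphs $H$. It fails as stated, even when $H$ has bounded bandwidth, but it holds for every $H$ once an arbitrarily small fraction of the host vertices is exempted. Moreover, exceeding the Dirac threshold of $H$ by $\alpha n$ always forces $\Omega(n)^n$ embeddings of $H$.

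The positive results come from a form of the regularity method with no exceptional set: every graph can be replaced by a blow-up of a graph of bounded order, without substantially lowering any degree and without creating any new spanning subgraph of bounded degree.
\end{abstract}

\section{Introduction}

The \emph{Dirac threshold} $\delta^*(H)$ of an $n$-vertex graph $H$ is the least $d$ such that every $n$-vertex graph of minimum degree at least $d$ contains $H$. In the classical examples, a graph $G$ above the threshold contains far more than one copy of $H$. There are $\Omega(n)^n$ embeddings (an \emph{enumeration} result), and some copy survives in the graph $G_p$ obtained by keeping each edge with a small probability $p$ (a \emph{robustness} result). Since the work of Frankston, Kahn, Narayanan and Park~\cite{FKNP}, both conclusions are usually derived from a spread distribution. We use the notion of Pham, Sah, Sawhney and Simkin~\cite{PSSS}, restricted to a set of host vertices.

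\begin{definition}
A random embedding $\phi\colon H\to G$ is \emph{$q$-spread on} $W\subseteq V(G)$ if
\[\P[\phi(x_i)=v_i\text{ for all }i\in[s]]\le q^s\]
for all distinct $x_1,\dots,x_s\in V(H)$ and all $v_1,\dots,v_s\in W$. It is \emph{$q$-spread} if this holds with $W=V(G)$.
\end{definition}

Embeddings with the optimal spread $O(1/n)$ exist just above the Dirac threshold for bounded degree trees~\cite{PSSS,BLM} and for Hamilton cycles and $F$-factors~\cite{KMP} (see also~\cite{JLS}). Bastide, Legrand-Duchesne and M\"uyesser~\cite{BLM}, following Kelly, M\"uyesser and Pokrovskiy~\cite{KMP}, proposed the programme of showing that every Dirac-type result has a spread version. They named graphs of sublinear bandwidth as the next case to study.

The black-box proofs in~\cite{BLM,KMP} cut $H$ into pieces of bounded size, which is impossible when $H$ is an expander. For general $H$ of maximum degree $\Delta$, the closest result is due to Allen, B\"ottcher, Kohayakawa and Neve~\cite{ABKN}. They obtain optimal spread above an \emph{extension threshold}, which depends only on $\Delta$ and is at least $\frac{\Delta}{\Delta+1}n$. Our first theorem works at the threshold of $H$ itself, and needs no knowledge of its value.

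\begin{theorem}\label{thm:main}
For every $\Delta\in\mathbb N$ and $\alpha>0$ there is $C$ with the following property. Let $H$ and $G$ be $n$-vertex graphs with $\Delta(H)\le\Delta$ and $\delta(G)\ge\delta^*(H)+\alpha n$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a random embedding of $H$ into $G$ which, for every $\eps>0$, is $C/(\eps n)$-spread on a set of at least $(1-\eps)n$ vertices.
\item There are at least $(n/C)^n$ embeddings of $H$ into $G$.
\item If $p\ge Cn^{-1/\Delta}\log n$, then $G_p$ contains $H$ with high probability.
\end{enumerate}
\end{theorem}

For example, this applies to the recent theorem of Allen, B\"ottcher, Skokan and Sudakov~\cite{ABSS} that $\delta^*(H)\le(1-\frac{\log\Delta}{500\Delta})n$ for bipartite $H$ and large fixed $\Delta$. That bound lies below the extension threshold.

The exempted vertices in (a) cannot be avoided. The programme therefore fails in its original form, already for graphs of sublinear bandwidth.

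\begin{theorem}\label{thm:counter}
There are $\Delta\in\mathbb N$ and $\alpha>0$ such that for all large $n$ there are $n$-vertex graphs $H,G$ and a vertex $v\in V(G)$ as follows. The maximum degree and bandwidth of $H$ are at most $\Delta$, and $\delta(G)\ge\delta^*(H)+\alpha n$, but only $o(n)$ vertices of $H$ are sent to $v$ by some embedding. In particular, no random embedding of $H$ into $G$ is $O(1/n)$-spread.
\end{theorem}

We deduce Theorem~\ref{thm:main} from a statement about arbitrary graphs. A \emph{blow-up} of a graph replaces its vertices by independent sets, of any sizes, and its edges by complete bipartite graphs.

\begin{theorem}\label{thm:model}
For every $\Delta\in\mathbb N$ and $\alpha>0$ there is $C$ with the following property. For every $n$-vertex graph $G$ there are a graph $G'$ on $V(G)$, which is a blow-up of a graph with at most $C$ vertices, and a partition of $V(G)$ into at most $C$ sets $U_1,U_2,\dots$, such that:
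\begin{enumerate}[label=\textup{(\roman*)}]
\item $\deg_{G'}(v)\ge\deg_G(v)-\alpha n$ for every vertex $v$, and $|E(G)\setminus E(G')|\le\alpha n^2$;
\item $|U_1|\ge(1-\alpha)n$, and every edge of $G'$ meets $U_1$;
\item every spanning subgraph $H\subseteq G'$ with $\Delta(H)\le\Delta$ has a random embedding $\phi$ into $G$ which maps each $U_j$ to itself and satisfies
\[\P[\phi(x_i)=v_i\text{ for all }i\in[s]]\le\prod_{i=1}^s\frac{C}{|U(v_i)|}\]
for all distinct $x_1,\dots,x_s$ and all $v_1,\dots,v_s$. Here $U(v)$ is the part containing $v$.
\end{enumerate}
\end{theorem}

Thus the Dirac threshold of every bounded degree graph is witnessed, up to $\alpha n$, by a blow-up of a graph of bounded order. Since (i) controls each degree separately, the conclusions of Theorem~\ref{thm:main} also hold above any degree sequence condition that forces $H$. Related blow-up structures appear in the work of Lang and Sanhueza-Matamala~\cite{LSM}, who cover a dense host by many small blow-ups. Our single blow-up is not a subgraph of $G$, and this is what lets it handle expanders.

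Theorems~\ref{thm:model} and~\ref{thm:main} are proved in Section~\ref{sec:main}, which begins with an overview. Theorem~\ref{thm:counter} is proved in Section~\ref{sec:counter}.

\subsection{Future directions}

The probability in Theorem~\ref{thm:main}(c) is usually larger than the threshold for $H$ in $G(n,p)$, and we do not know whether it can always be lowered to that threshold. The graph $H$ in Theorem~\ref{thm:counter} has $o(n)$ isolated vertices, and it would be good to have a connected example. Our proof of Theorem~\ref{thm:model} uses compactness and gives no bound on $C$. Finally, it is natural to ask for a version of Theorem~\ref{thm:model} for hypergraphs.

\section{Preliminaries}

Constants in a hierarchy $a\ll b\ll c$ are chosen from right to left. We write $\deg(v,S)=|N_G(v)\cap S|$, and $d(S,T)$ for the proportion of pairs in $S\times T$ that are edges of $G$. Consider the subsets $S'\subseteq S$ and $T'\subseteq T$ with $|S'|\ge\eps|S|$ and $|T'|\ge\eps|T|$. The pair $(S,T)$ is \emph{$\eps$-regular} if they all satisfy $|d(S',T')-d(S,T)|\le\eps$, and \emph{$(\eps,\beta)$-dense} if they all satisfy $d(S',T')\ge\beta$. In this section $H$ has maximum degree at most $\Delta$.

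\subsection{Scattered sets}

\begin{lemma}\label{lem:scatter}
Let $\lambda\ll1/\Delta$ and $1/m\ll\lambda,1/N$. Given at most $N$ sets $X\subseteq V(H)$, each of size at least $m$, there is $Q\subseteq V(H)$ with pairwise distances greater than $10$ such that each given $X$ contains at least $\lambda|X|/2$ vertices of $Q$ and at most $\sqrt\lambda|X|$ vertices within distance $5$ of $Q$.
\end{lemma}

\begin{proof}
Mark vertices independently with probability $\lambda$. Let $Q$ consist of the marked vertices with no other marked vertex within distance $10$. A vertex lies in $Q$ with probability at least $2\lambda/3$, and within distance $5$ of $Q$ with probability at most $\sqrt\lambda/2$. Both counts have variance $O_\Delta(|X|)$, so Chebyshev's inequality applies.
\end{proof}

\subsection{Embedding into dense pairs}

An \emph{$(\eps,\beta)$-system} consists of disjoint sets $V_1,\dots,V_t\subseteq V(G)$ and a partition $X_1,\dots,X_t$ of $V(H)$ with the following property. Writing $V_x=V_i$ for $x\in X_i$, every edge $xy$ of $H$ has $V_x\ne V_y$, and $(V_x,V_y)$ is $(\eps,\beta)$-dense. The sizes of the $V_i$ need not be comparable. A random map $\phi$ with $\phi(x)\in V_x$ has \emph{relative spread $C$} if it takes any prescribed values on any set $S$ with probability at most $\prod_{x\in S}C/|V_x|$.

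Let $N\subseteq N_H(z)$, and let $T\subseteq V_z$ have size at least $\sqrt\eps|V_z|$. A map $\psi\in\prod_{y\in N}V_y$ is \emph{bad for $T$} if its image has fewer than $\beta^{|N|}|T|$ common neighbours in $T$. If $\sqrt\eps\le\beta^\Delta$, then choosing the values one at a time shows that
\begin{equation}\label{eq:bad}
\text{at most a $\Delta\eps$ fraction of these maps are bad for $T$.}
\end{equation}

The next lemma gives almost spanning embeddings. Its proof follows the counting induction of Cooley, Fountoulakis, K\"uhn and Osthus~\cite{CFKO}.

\begin{lemma}\label{lem:almost}
Let $\eps\ll\eta,\beta,1/\Delta$ and $\kappa=\beta^\Delta\eta/4$. Consider an $(\eps,\beta)$-system, a set $M\subseteq V(H)$, sets $V'_i\subseteq V_i$ with $|V_i'|\ge|M\cap X_i|+\eta|V_i|$, and sets $T_z\subseteq V_z$ with $|T_z|\ge\sqrt\eps|V_z|$ for $z\notin M$. Then $H[M]$ has a random embedding $\phi$ of relative spread $1/\kappa$ such that $\phi(M\cap X_i)\subseteq V_i'$ for all $i$, and $\phi|_{N_H(z)\cap M}$ is never bad for $T_z$.
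\end{lemma}

\begin{proof}
For $S\subseteq M$, call an embedding of $H[S]$ \emph{admissible} if it respects the sets $V_i'$ and, for every $z\notin M$, none of its restrictions to subsets of $N_H(z)$ is bad for $T_z$. Let $a(S)$ count the admissible embeddings. We show by induction on $|S|$ that $a(S\cup\{x\})\ge\kappa|V_x|a(S)$ for all $x\in M\setminus S$.

Put $N=N_H(x)\cap S$. An admissible embedding of $H[S\setminus N]$ leaves a set of at least $\eta|V_x|$ free vertices in $V_x'$, and embedding $N$ does not change this set. By~\eqref{eq:bad} and induction, the number of admissible embeddings of $H[S]$ whose restriction to $N$ is bad for the free set is at most
\[\Delta\eps\,a(S\setminus N)\prod_{y\in N}|V_y|\le\Delta\eps\kappa^{-\Delta}a(S)\le a(S)/2.\]
Each of the others offers $x$ at least $4\kappa|V_x|$ images, of which admissibility excludes at most $\Delta2^\Delta\eps|V_x|$. This completes the induction. A uniformly random admissible embedding of $H[M]$ takes prescribed values on $S$ with probability at most $a(M\setminus S)/a(M)\le\prod_{x\in S}(\kappa|V_x|)^{-1}$.
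\end{proof}

For spanning embeddings we need a variant of the blow-up lemma~\cite{KSS}. The spread versions of Nenadov and Pham~\cite{NP} and of Allen, B\"ottcher, Kohayakawa and Neve~\cite{ABKN} assume clusters of comparable size and a prescribed family of super-regular pairs. We will have neither. The following version is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:blowup}
Let $1/C\ll\eps\ll\beta,1/\Delta$ and $1/m\ll1/C,1/t$. Consider an $(\eps,\beta)$-system with $|X_i|=|V_i|\ge m$ for all $i\in[t]$, and lists $L_x\subseteq V_x$ with $|L_x|\ge\beta|V_x|$. Call $x$ \emph{restricted} if $L_x\ne V_x$. Suppose that for every $i$:
\begin{enumerate}[label=\textup{\textbf{A\arabic*}}]
\item at most $\eps|X_i|$ vertices of $X_i$ are restricted or have a restricted neighbour;
\item every $u\in V_i$ fits at least half of the vertices of $X_i$, where $u$ \emph{fits} $x$ if $\deg(u,V_y)\ge\beta|V_y|$ for all $y\in N_H(x)$.
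\end{enumerate}
Then $H$ has a random embedding $\phi$ of relative spread $C$ with $\phi(x)\in L_x$ for all $x$.
\end{lemma}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:model}}\label{sec:main}

\subsection{Overview}

The natural candidate for $G'$ is a blow-up of the reduced graph of $G$, with each exceptional vertex replaced by a copy of an ordinary one. To lift a subgraph $H$ of $G'$ to $G$, we must then cover each exceptional vertex $u$ by some $x\in V(H)$. The difficulty is that we have no control over how $H$ sits in $G'$. The second neighbours of $x$ may lie in rare clusters whose neighbourhoods avoid $N_G(u)$, leaving no room for the neighbours of $x$. Refining the partition only creates new exceptional vertices.

We deal with this by moving the obstructing second neighbours. In a limit of graphs, neighbourhoods form a weakly compact set. As a result, finitely many limiting neighbourhoods almost contain all the others. Near each of them we reserve a small set of vertices, called \emph{hosts}. Given any few large sets, many hosts meet them as the limiting neighbourhood does. Hence a host can take over an obstructing vertex while remaining compatible with $u$. The moves disturb the cluster sizes, and we repair this using vertices of $G'$ that are designed to fit two clusters.

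Some vertices of $G$ may resemble only $o(n)$ others. We treat these in further stages, each on a smaller scale. A second compactness argument shows that finitely many stages suffice.

\subsection{Limits of neighbourhoods}

Theorem~\ref{thm:model} is trivial for $n\le C$: take $G'=G$ and $U_1=V(G)$. It therefore suffices to show that every sequence of graphs $G$ with $n\to\infty$ has a subsequence on which the conclusion holds with some constant $C$. Fix such a sequence, to which all asymptotic notation refers. Assume $\Delta\ge2$ and $\alpha<1$, put $\beta=\alpha/100$, and choose
\[\lambda\ll\eps\ll\gamma\ll\beta,1/\Delta.\]
The limit object below is a variant of the neighbourhood spaces of Lov\'asz and Szegedy~\cite{LS} which retains sets of size $o(n)$.

For each $G$ take successively finer partitions $\cP_0=\{V(G)\},\cP_1,\cP_2,\dots$, with $|\cP_l|$ bounded in terms of $l$. Call the members of $\cP_l$ \emph{cells of level $l$}. We require the following for $l\ge1$.
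\begin{enumerate}[label=\textbf{P\arabic*}]
\item Each cell of level $l$ has at most $\lceil n/l\rceil$ vertices, and their degrees into any union of cells of level $l-1$ differ by at most $n/l$.
\item If $z$ lies in a cell of level $l-1$ of size at most $l$, then $N_G(z)$ is a union of cells of level $l$.
\item For all $D,E\in\cP_{l-1}$, all but a $1/l$ fraction of $D\times E$ is covered by $(1/l)$-regular pairs of cells of level $l$.
\end{enumerate}
A bounded refinement gives \textbf{P1} and \textbf{P2}. The energy increment proof of the regularity lemma then gives \textbf{P3}, using as energy the sum over $(D,E)$ of the mean square density on $D\times E$. No equitability is needed.

Pass to a subsequence on which, for every $l$, the tree of cells up to level $l$ and the set of regular pairs are eventually constant. We also arrange that all sizes $|D|$, ratios $|D|/|E|$ and densities $d(D,E)$ of cells converge in $[0,\infty]$. Let $\Xi$ be the compact space of infinite branches of the tree, and let $\xi[l]$ be the cell of level $l$ on the branch $\xi$. A \emph{region} is a finite union of cells, viewed both as a vertex set and as a clopen subset of $\Xi$. A nonempty region $R$ defines a probability measure on $\Xi$ by $\nu_R(D)=\lim|D\cap R|/|R|$. Integrals and norms are taken with respect to $\mu=\nu_\Xi$.

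Fix $\xi\in\Xi$. By \textbf{P1}, for every region $S$ the limiting average of $\deg(v,S)/n$ over $v\in\xi[l]$ converges as $l\to\infty$. The limit is additive in $S$ and at most $\mu(S)$, so it equals $\int_Sw_\xi$ for some $w_\xi\colon\Xi\to[0,1]$. If $S$ is a union of cells of level less than $l$, then
\begin{equation}\label{eq:deg}
\Bigl|\frac{\deg(v,S)}n-\int_Sw_\xi\Bigr|\le\frac1l+o(1)\qquad\text{for every }v\in\xi[l].
\end{equation}
In particular, $\xi\mapsto w_\xi$ is weakly continuous into the separable space $L^2(\mu)$, and hence Borel for the norm. For a cell $D$, let $w_D$ be the function equal to $\lim d(D,E)$ on each cell $E$ of the same level. If $D\subseteq R$ and $\nu_R(D)>0$, then $w_D$ is obtained by averaging $w_\xi$ over $\xi\in D$ with respect to $\nu_R$, and then averaging over each $E$. So martingale convergence gives, for every nonempty region $R$,
\begin{equation}\label{eq:mart}
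\|w_{\xi[l]}-w_\xi\|_1\to0\quad\text{in $\nu_R$-probability as }l\to\infty.
\end{equation}
Fix $l_0\ge1/\eps$ such that $\|w_{\xi[l_0]}-w_\xi\|_1\le\eps$ outside a set of $\mu$-measure at most $\eps$.

\begin{lemma}\label{lem:support}
For every $\zeta\in\Xi$ there are a level $a(\zeta)\ge l_0$ and a Borel set $P(\zeta)$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item if a cell $D$ of level at least $a(\zeta)$ meets $P(\zeta)$, then $\mu(D)>0$ and $w_\zeta\ge4\beta$ on all but a $\gamma$ fraction of $D$;
\item $\int_{\Xi\setminus P(\zeta)}w_\xi<5\beta$ for every $\xi$ in the cell $W(\zeta):=\zeta[a(\zeta)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_a$ be the set of branches all of whose cells of level at least $a$ satisfy the conclusion of (a). By martingale convergence, the increasing sets $P_a$ exhaust almost all of $\{w_\zeta\ge4\beta\}$. So $\int_{\Xi\setminus P_a}w_\zeta<5\beta$ for some $a$. Put $P(\zeta)=P_a$. By weak continuity, (b) holds for a large enough $a(\zeta)\ge a$.
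\end{proof}

\begin{lemma}\label{lem:generic}
Let $\zeta$ lie in the support of a probability measure $\nu$ on $\Xi$, let $D\ni\zeta$ be a cell, and let $\eta>0$. There is $\rho>0$ such that for all measurable $h_1,\dots,h_\Delta\colon\Xi\to[0,1]$,
\[\nu\Bigl\{\xi\in D:\Bigl|\int(w_\xi-w_\zeta)h_i\Bigr|<\eta\text{ for all }i\Bigr\}\ge\rho.\]
\end{lemma}

\begin{proof}
The set is an open neighbourhood of $\zeta$, so its measure is positive. By Fatou's lemma, this measure is lower semicontinuous along weakly convergent sequences of tuples $(h_i)$. The space of tuples is weakly sequentially compact, so the infimum is attained.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:model}}

\paragraph{Step 1: Separate the scales.}
Start with $R_1=\Xi$. Given a region $R_j$ with $|R_j|\to\infty$, put $\nu_j=\nu_{R_j}$ and make the following choices, which form \emph{stage $j$}.

\smallskip\noindent\emph{Classes.}
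Choose a finite subset $Z_j$ of the support of $\nu_j$ such that the cells $W(\zeta)$, $\zeta\in Z_j$, cover that support. By separability, we can partition $\nu_j$-almost all of $R_j$ into countably many Borel sets of positive measure, called \emph{classes}, as follows. Each class $A$ lies in one cell of level $l_0$. It has a function $g_A\colon\Xi\to[0,1]$ with $\|w_\xi-g_A\|_1\le\eps$ for all $\xi\in A$, and $g_A$ is constant on the cells of some level at least $l_0$, the \emph{depth} of $A$. At stage $1$ we include the \emph{bulk} classes. These are the sets $\{\xi\in D:\|w_\xi-w_D\|_1\le\eps\}$ of positive measure with $D\in\cP_{l_0}$; they have $g_A=w_D$ and depth $l_0$. Every other class $A$, at any stage, lies in $W(\zeta_A)$ for some $\zeta_A\in Z_j$.

\smallskip\noindent\emph{Settled cells.}
Choose a level $b_j\ge j$ such that $R_j$ is a union of cells of level $b_j$. We also require $b_j$ to be at least $a(\zeta)$ for all $\zeta\in Z_j$, and at least the depth of every class kept at an earlier stage (see below). Choose $b'_j>b_j$ with $1/b_j'\le\beta\mu(D)/2$ for all $D\in\cP_{b_j}$ with $\mu(D)>0$. For a cell $O\subseteq R_j$ of level $b_j'$, let $P(O)$ be the union of those cells $D$ of this kind that have $\lim d(O,D)\ge2\beta$. By \textbf{P1},
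\begin{equation}\label{eq:PO}
\deg(u,D)\ge\beta|D|\quad\text{for all }u\in O\text{ and all }D\in\cP_{b_j}\text{ with }D\subseteq P(O).
\end{equation}
Call $O$ \emph{settled} if some class of stage $j$, lying in the same cell of level $l_0$ as $O$, contains a point $\xi$ with $\int_{\Xi\setminus P(O)}w_\xi<5\beta$. In that case fix such a class $A(O)$. Every $\xi\in O$ satisfies this inequality by~\eqref{eq:deg}, so every $O$ with $\nu_j(O)>0$ is settled. Let $M_j$ be the number of settled cells, let $U_j$ be their union, and put $R_{j+1}=R_j\setminus U_j$. Then $|R_{j+1}|=o(|U_j|)$.

\smallskip\noindent\emph{Finite families.}
Let $\cA_0$ consist of the classes $A(O)$ and, if $j=1$, the bulk classes. Choose finite families $\cA_0\subseteq\cA_1\subseteq\cA_2$ of classes of stage $j$ with
\begin{equation}\label{eq:families}
\nu_j\Bigl(\Xi\setminus\bigcup\cA_i\Bigr)\le\frac{\gamma}{M_j}\min_{A\in\cA_{i-1}}\nu_j(A)\qquad(i=1,2).
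\end{equation}
Let $\ell_j\ge b_j$ be at least the depth of every class in $\cA_2$. Let $\eta_j$ be $\beta^\Delta/4$ times the least positive $\mu$-measure of a cell of level $\ell_j$, and take $\ell_j'>\max(\ell_j,1/\eta_j)$. Let $\rho_j$ satisfy Lemma~\ref{lem:generic} for $\nu_j$, $\eta_j$ and every $\zeta\in Z_j$, with $D=\zeta[\ell_j']$. Choose
\[\theta_j\ll\tau_j\ll\lambda,\ \rho_j,\ 1/M_j,\ \min_{A\in\cA_2}\nu_j(A).\]
Finally, \emph{keep} a finite family of classes which contains $\cA_2$ and has total $\nu_j$-measure at least $1-\theta_j$. This ends stage $j$.

\begin{claim}
There is $J$ such that $|R_{J+1}|$ is bounded.
\end{claim}

\begin{proof}
Otherwise the stages never end, and $R_\infty=\bigcap_jR_j$ is nonempty and compact. Cover it by finitely many cells $W(\zeta)$ with $\zeta\in R_\infty$. For large $j$ these cells cover $R_j$ and have level at most $b_j$. One of them has $\nu_j(W(\zeta))>0$. Let $O=\zeta[b_j']$. By Lemma~\ref{lem:support}(a) and~\eqref{eq:deg}, we have $P(\zeta)\subseteq P(O)$. So $O$ is settled by Lemma~\ref{lem:support}(b), contradicting $\zeta\in R_{j+1}$.
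\end{proof}

The partition in the theorem consists of $U_1,\dots,U_J$ and the singletons of $R_{J+1}$.

\paragraph{Step 2: Clean the reduced graph.}
Take a level $k$ that is large compared with all choices so far, and let $n$ be large compared with $k$. We write $o_k(1)$ for quantities that can be made arbitrarily small in this way. Cells of level $k$ are called \emph{atoms}. An atom $c$ is a \emph{good atom of} a kept class $A$ of stage $j$ if
\begin{itemize}
\item $\nu_j(c\cap A)>\nu_j(c)/2$ and $\|w_c-g_A\|_1\le2\eps$;
\item the atoms $e$ for which $(c,e)$ is not $(1/k)$-regular cover at most $n/\sqrt k$ vertices.
\end{itemize}
Passing to a further subsequence, we may assume that this does not depend on $n$. Such an atom lies in $U_j$, has size $\Theta(|U_j|)$, and is good for only one class. By martingale convergence, \eqref{eq:mart} and \textbf{P3}, the union of the good atoms of $A$ differs from $A$ by $o_k(1)$ in $\nu_j$-measure.

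Let $F$ be the graph on the good atoms whose edges are the $(1/k)$-regular pairs of distinct atoms with limiting density at least $\beta$. Let $B$ be the union of the good atoms of the bulk classes, so $\mu(B)\ge1-2\eps$. For a good atom $c$ of $A$, put $P_c=\{g_A\ge2\beta\}$, and let $F(c)$ be the union of the $F$-neighbours of $c$ inside $B$. Then $\mu(P_c\setminus F(c))\le5\eps/\beta$.

For an atom $e\subseteq P_c\cap B$, call $(c,e)$ \emph{safe} if $F(c)$ fills at least a $1-\gamma$ fraction of every cell containing $e$ whose level lies between the depth of $A$ and $k$. Here fractions refer to $\mu$. The maximal cells that violate this are disjoint subsets of $P_c$. So for each $c$, the unsafe atoms $e$ have total measure at most $5\eps/(\beta\gamma)\le\beta$.

For atoms $c,e\subseteq B$ with $e\subseteq P_c$, call $(c,e)$ \emph{doubly safe} if $\Phi=\bigcup_{c'\subseteq B}c'\times F(c')$ fills at least a $1-\gamma$ fraction of $D\times E$ for all cells $D\supseteq c$ and $E\supseteq e$ with levels between $l_0$ and $k$. This relation is symmetric. Let $\Psi$ be the union of the products of two cells of level $l_0$ with limiting density at least $2\beta$. Then $\Psi\setminus\Phi$ has measure at most $7\eps/\beta$. Apply Doob's $L^2$ maximal inequality to its indicator, once in each variable. It follows that the pairs which are not doubly safe cover measure at most $112\eps/(\beta\gamma^2)$.

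Let $B^*$ be the union of the atoms $c\subseteq B$ with the following two properties. First, the atoms $e\subseteq P_c\cap B$ for which $(c,e)$ is not doubly safe have total measure at most $\beta$. Second, $B$ fills at least a $1-\gamma$ fraction of every cell containing $c$ with level between $l_0$ and $k$. Since $\eps\ll\gamma$, we have $\mu(B^*)\ge1-\beta$.

Define $F'\subseteq F$ by joining a good atom $c$ of $A$ to an atom $e\subseteq B^*$ if either
\begin{itemize}
\item $c\subseteq B^*$ and $(c,e)$ is doubly safe; or
\item $c\not\subseteq B^*$, the pair $(c,e)$ is safe and, if $A$ is not a bulk class, $e$ meets $P(\zeta_A)$.
\end{itemize}

\paragraph{Step 3: Construct $G'$.}
We will set some vertices of $G$ aside. They are chosen in Step~4, and for now only their numbers matter. From each good atom $c$ we \emph{discard} $\lceil20\Delta|c|/k\rceil$ vertices. For each non-bulk class $A\in\cA_1$ of stage $j$ we reserve a set $\Gamma_A$ of \emph{hosts}, consisting of $\lfloor\tau_j|c|\rfloor$ further vertices from each good atom $c\subseteq\zeta_A[\ell_j']$ of stage $j$. These sets are disjoint, and $\Gamma_A=\emptyset$ for the other classes. Let $V_c$ be what remains of $c$. Let $T$ consist of the discarded vertices and the vertices of $U_1\cup\dots\cup U_J$ in no good atom. Then $|T\cap U_j|\le2\theta_j|U_j|$.

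For each kept class $A$, let $m_A$ be the total size of its good atoms. Create
\begin{equation}\label{eq:count}
\sum_{c\text{ good atom of }A}|V_c|+|\Gamma_A|+\sum_{O:\,A(O)=A}|T\cap O|=(1\pm\lambda/2)m_A
\end{equation}
vertices of $G'$, said to be of class $A$. Give each of them a good atom of $A$ as its \emph{home}, so that $(1\pm\lambda)|c|$ have home $c$. Among the vertices with home $c$, where $A$ has stage $j$, choose the following disjoint sets.
\begin{itemize}
\item For every other good atom $c'$ of $A$, take $\lfloor\beta|c||c'|/m_A\rfloor$ \emph{flexible} vertices, with \emph{spare} atom $c'$.
\item For every $O$ with $A(O)=A$, take $\lfloor\beta|c|/M_j\rfloor$ vertices called \emph{$O$-buffers}.
\end{itemize}
A vertex is \emph{central} if its home lies in $B^*$ and it is neither flexible nor a buffer. Join a central vertex with home $e$ to a vertex $x$ if all of the following hold: $e$ is $F'$-adjacent to the home of $x$; if $x$ is flexible, then $e$ is $F'$-adjacent to its spare atom; if $x$ is an $O$-buffer, then $e\subseteq P(O)$. Finally, add the vertices $z\in R_{J+1}$, joining each to the central vertices whose homes lie in $N_G(z)$. The resulting graph $G'$ is a blow-up of a graph of bounded order, and each of its edges has a central end.

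By~\eqref{eq:count}, for each $D\in\cP_{l_0}$ exactly $|D\cap U_j|$ vertices have a class of stage $j$ contained in $D$. Identify them with the vertices of $D\cap U_j$, in such a way that as many as possible lie in their own home. Now $V(G')=V(G)$, and (ii) holds.

To check (i), let $x$ have class $A$, and let $\Lambda$ be the union of the atoms of $B^*$ whose central vertices are joined to $x$. Then $\int_{\Xi\setminus\Lambda}g_A\le16\beta$. Indeed, we lose at most $2\beta$ outside $\{g_A\ge2\beta\}$, at most $\beta$ outside $B^*$, and at most $2\beta$ to the safety conditions for the home and the spare atom. We lose at most $5\beta+\eps$ outside each of $P(\zeta_A)$ and $P(O)$, when these are relevant. Each atom $e\subseteq B^*$ is home to at least $(1-3\beta)|e|$ central vertices, and $\deg_G(x)\le(\int g_A+3\eps)n$ by~\eqref{eq:deg}. Hence $\deg_{G'}(x)\ge\deg_G(x)-20\beta n$. For $z\in R_{J+1}$ the same bound follows from \textbf{P2}.

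Moreover, all but $4\beta n$ vertices are central and lie in their home. The vertices of an atom $c\subseteq B^*$ have on average at most $17\beta n$ neighbours in $G$ outside the set $\Lambda$ of the central vertices with home $c$. So $|E(G)\setminus E(G')|\le21\beta n^2$, and (i) holds.

\paragraph{Step 4: Cover the vertices set aside.}
Fix a spanning subgraph $H\subseteq G'$ with $\Delta(H)\le\Delta$. From now on, distances are measured in $H$.

Say that $u\in c$ \emph{suits} a vertex $x$ with home $c$ if $\deg(u,e)\ge\beta|e|/2$ whenever $e$ is the home or spare atom of a vertex in $N_H(x)$. Each such $e$ is $F$-adjacent to $c$, so at most $2\Delta|c|/k$ vertices of $c$ fail to suit $x$. We can therefore choose the discarded vertices so that every other vertex of $c$ suits at least nine tenths of the vertices with home $c$. Choose the hosts arbitrarily.

For $i=1,2$, call a vertex of stage $j$ \emph{$i$-sheltered} if every vertex within distance $4$ of it belongs to an earlier stage or to a class in the family $\cA_i$ of stage $j$. By~\eqref{eq:families} and $|R_{j+1}|=o(|U_j|)$, at least half of the $O$-buffers are $1$-sheltered, for each settled $O$. Similarly, at least half of the vertices of each class in $\cA_1$ are $2$-sheltered. Apply Lemma~\ref{lem:scatter} to these sets of sheltered vertices, to the sets of vertices with a given home, and to the sets of flexible vertices with a given home and spare atom. Let $Q$ be the resulting set, and call a vertex \emph{touched} if it is within distance $5$ of $Q$.

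We now \emph{pin} vertices of $H$ to all vertices of $T$ and to all hosts. This is done in \emph{moves}, each using a new vertex of $Q$. A move pins some non-central vertices and \emph{releases} their neighbours, which are all central. A released vertex $y$ receives a cell $D_y$ containing its home, and a list $L_y$ which is initially $D_y$. Whenever a neighbour of $y$ is pinned to $v$, we replace $L_y$ by $L_y\cap N_G(v)$. Call a pin \emph{legal} if every list keeps at least a $\beta$ fraction of its vertices. All our pins will be legal.

\smallskip\noindent\emph{Moves of the first kind.}
Take each $u\in T$ in turn, and let $O\ni u$ be its settled cell, of stage $j$. Choose an unused $1$-sheltered $O$-buffer $x\in Q$ uniformly at random. Let $S$ be the set of vertices at distance $2$ from $x$ whose class is a non-bulk class of stage $j$. Release the neighbours of $S\cup\{x\}$, taking $D_y$ of level $b_j$ if $y\in N_H(x)$, and of level $\ell_j$ otherwise. Pin $x$ to $u$; this is legal by~\eqref{eq:PO}. Then take each $x'\in S$ in turn. Its class $A$ belongs to $\cA_1$. Pin $x'$ to a uniformly random unused vertex of $\Gamma_A$ for which the pin is legal.

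\begin{claim}\label{cl:hosts}
There are always at least $\rho_j\tau_j|U_j|/4$ choices for the image of $x'$.
\end{claim}

\begin{proof}
Put $\zeta=\zeta_A$. For $y\in N_H(x')$, let $h_y$ equal $|L_y\cap e|/|e|$ on each atom $e$. The current list has $|L_y|\ge\beta^{\Delta-1}|D_y|$, and $D_y$ meets $P(\zeta)$ by the definition of $F'$. So Lemma~\ref{lem:support}(a) gives $\int w_\zeta h_y\ge3\beta|L_y|/n$.

Consider the good atoms $c\subseteq\zeta[\ell_j']$ of stage $j$ with $|\int(w_c-w_\zeta)h_y|<2\eta_j$ for all $y\in N_H(x')$. By Lemma~\ref{lem:generic}, \eqref{eq:mart} and $\theta_j\ll\rho_j$, they have total $\nu_j$-measure at least $3\rho_j/4$. By regularity, all but $o_k(1)|c|$ vertices $v$ of such an atom satisfy, for all these $y$,
\[\frac{\deg(v,L_y)}n\ge\int w_ch_y-\eta_j\ge\frac{3\beta|L_y|}n-3\eta_j\ge\frac{\beta|L_y|}n.\]
Hence at least $\rho_j\tau_j|U_j|/2$ vertices of $\Gamma_A$ give a legal pin. At most $2\Delta^2\theta_j|U_j|$ of them have been used.
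\end{proof}

\noindent\emph{Moves of the second kind.}
Take each remaining host $v\in\Gamma_A$ in turn, where $A$ has stage $j$. Choose an unused $2$-sheltered vertex $x\in Q$ of class $A$ uniformly at random. Release its neighbours, with $D_y$ of level $\ell_j$, and pin $x$ to $v$. Since $v\in\zeta_A[\ell_j']$ and each $D_y$ meets $P(\zeta_A)$, this is legal by~\eqref{eq:deg} and Lemma~\ref{lem:support}(a).

As $\theta_j$ and $\tau_j$ are small, there are $\Omega(|U_j|)$ choices for $x$ in each move of either kind.

\paragraph{Step 5: Reassign the released vertices.}
Fix the outcome of Step~4. Each move releases a set $Y$ of at most $\Delta^3$ vertices, all within distance $3$ of its vertex of $Q$, and $|L_y|\ge\beta^\Delta|D_y|$ for $y\in Y$. In particular, no edge joins vertices pinned or released in different moves. Independently for $y\in Y$, choose an atom $e_y\subseteq D_y$ with probability proportional to $\mu(e_y)$. We want the following for all $y\in Y$.
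\begin{enumerate}[label=\textbf{B\arabic*}]
\item $|L_y\cap e_y|\ge\beta^\Delta|e_y|/2$.
\item $e_y\subseteq B$.
\item For every unpinned $z\in N_H(y)$, the atom $e_y$ is $F$-adjacent to $e_z$ if $z\in Y$, and to the home of $z$ otherwise.
\end{enumerate}
Condition \textbf{B1} holds for all $y$ with probability at least $(\beta^\Delta/3)^{\Delta^3}$. Each instance of \textbf{B2} fails with probability at most $\gamma$, by the definition of $B^*$.

The same bound holds for each instance of \textbf{B3}. If the home of $z$ lies in $B^*$, this is double safety. Otherwise it follows from safety, provided that the class of $z$ has depth at most the level of $D_y$. For a neighbour $y$ of $x$ in a move of the first kind, we have $z\notin S$. So the class of $z$ is a bulk class or belongs to an earlier stage, and its depth is at most $b_j$. In all other cases its depth is at most $\ell_j$, because $x$ is sheltered.

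Thus \textbf{B1}--\textbf{B3} hold with probability at least $\gamma$. Condition on this event, independently for each move. Note that $e_y$ is a good atom of the class of $y$, since a cell of level $l_0$ contains at most one bulk class.

Consider an atom $e\subseteq B$. Moves of stages after the first release $o(n)$ vertices. In stage $1$, at most two cells $D\supseteq e$ occur as $D_y$. Each occurs for at most $2\sqrt\lambda|D|$ vertices $y$, as released vertices are touched, and each such $y$ chooses $e$ with probability at most $\mu(e)/(\gamma\mu(D))$. By Chebyshev's inequality, there is an outcome in which every $e$ is chosen at most $6\sqrt\lambda|e|/\gamma$ times. Fix one.

\paragraph{Step 6: Adjust the sizes and embed.}
Let $H'$ be $H$ without the pinned vertices and $R_{J+1}$. Assign each released vertex $y$ to $e_y$, and every other vertex of $H'$ to its home. Let $|V_c|+r_c$ be the number of vertices assigned to $c$. Then $|r_c|\le\lambda^{1/3}|c|$. By~\eqref{eq:count}, the $r_c$ sum to zero over the good atoms of each class $A$. On these atoms, the antisymmetric function
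\[f(c,c')=\frac{r_c|c'|-r_{c'}|c|}{m_A}\]
satisfies $\sum_{c'}f(c,c')=r_c$ and $|f(c,c')|\le2\lambda^{1/3}|c||c'|/m_A$. By the integrality theorem for flows, we may round its values up or down while preserving antisymmetry and these sums. Whenever $f(c,c')>0$, move $f(c,c')$ untouched flexible vertices from their home $c$ to their spare atom $c'$. There are enough of them, as $\lambda\ll\beta$. Their neighbours are central and remain at home.

Exactly $|V_c|$ vertices are now assigned to each good atom $c$, and every edge of $H'$ follows an edge of $F$. Since $|V_c|\ge(1-\lambda)|c|$, we have an $(\eps,\beta^\Delta/4)$-system for $H'$. Give each released $y$ the list $L_y\cap V_{e_y}$, which is large enough by \textbf{B1}, and leave the other vertices unrestricted. Released vertices and their neighbours are touched, and at most $\lambda^{1/3}|c|$ touched vertices are assigned to $c$. So \textbf{A1} holds. A vertex $u\in V_c$ fits every untouched vertex that it suits and that remains at home, so \textbf{A2} holds.

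Embed $H'$ using Lemma~\ref{lem:blowup}. Extend this to $\phi$ using the pins and the identity on $R_{J+1}$. The lists take care of edges at pinned vertices. The neighbours of $z\in R_{J+1}$ are central, and are never released because the moves use sheltered vertices. So they are embedded in their homes, inside $N_G(z)$. Thus $\phi$ embeds $H$ into $G$, and it preserves every $U_j$.

\paragraph{Checking spreadness.}
The sets $T$, $\Gamma_A$ and $V_c$ are not random. Prescribe $\phi(x_i)=v_i$ for $i\in[s]$, where we may assume that the $v_i$ are distinct. If $v_i$ is in $T$ or is a host, this pair can arise in only two random draws of Step~4: the draw of a vertex of $Q$ for $v_i$, or the draw of a host for $x_i$. Given the past, such a draw produces the pair with probability $O(1/|U(v_i)|)$, by Claim~\ref{cl:hosts} and the last sentence of Step~4. Different pairs use different draws, and there are at most $2^s$ ways to specify them. Conditional on Step~4, Lemma~\ref{lem:blowup} gives a factor $O(1/|V_c|)=O(1/|U(v_i)|)$ for each $v_i\in V_c$. Finally, $|U(v_i)|=1$ for $v_i\in R_{J+1}$. This proves (iii). \qed

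\subsection{Proof of Theorem~\ref{thm:main}}

Assume $\alpha\le1/2$ and apply Theorem~\ref{thm:model}, with constant $C_0$. By (i), $\delta(G')\ge\delta^*(H)$. So we may regard $H$ as a subgraph of $G'$ and take $\phi$ from (iii).

The parts of size less than $\eps n/C_0$ cover at most $\eps n$ vertices, and $\phi$ is $C_0^2/(\eps n)$-spread on the others. This is (a). By convexity, each embedding has probability at most $\prod_j(C_0/|U_j|)^{|U_j|}\le(C_0^2/n)^n$, which gives (b).

For (c) we use the theorem of~\cite{FKNP}: if a random set of size at most $r$ contains each set $F$ with probability at most $q^{|F|}$, then for $p\ge Kq\log r$ a $p$-random subset of the ground set contains one of its possible values with probability tending to $1$ as $r\to\infty$. Here $K$ is an absolute constant.

Let $F\subseteq E(G)$ be contained in some $\phi(E(H))$, so that every edge of $F$ meets $U_1$. Root each component of $F$, outside $U_1$ if possible. A component with root $v$ and $m$ vertices has at most $|U(v)|\Delta^{m-1}$ possible preimages. Every edge of $F$ has a non-root end in $U_1$, so there are at least $|F|/\Delta$ such vertices. Therefore
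\[\P[F\subseteq\phi(E(H))]\le(C_0\Delta)^{2|F|}(n/2)^{-|F|/\Delta},\]
and we may take $q=O(n^{-1/\Delta})$ and $r=\Delta n$. \qed

\section{Proof of Theorem~\ref{thm:counter}}\label{sec:counter}

Our graph $H$ will have three natural colourings, with $3$, $4$ and $5$ colours. Every host above the threshold admits an embedding that follows one of them. One particular host forces the $5$-colouring, which is too rigid to cover a certain vertex. That host adapts the constructions with several triangle components in~\cite{ABH}. The use of a single vertex that is hard to cover is familiar from hypergraph tilings~\cite{HZZ}.

\subsection{The construction}

Let $\Omega=[3]\times[4]\times[5]$ and $\Omega^+=[6]\times[4]\times[5]$, where two points are adjacent if they differ in every coordinate. Denote the three coordinates by $\pi_3,\pi_4,\pi_5$, and call the fibres of $\pi_k$ the \emph{$k$-slices}. A cover of $\Omega$ by five independent sets has \emph{type $k$} if $k$ of the sets can be matched to the $k$-slices so that each lies in its slice.

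\begin{lemma}\label{lem:type}
\textup{(a)} Every cover of $\Omega$ by five independent sets has exactly one type. If it extends to such a cover of $\Omega^+$, its type is $4$ or $5$.

\textup{(b)} Let $I\subseteq\Omega$ be the union of an independent set and a subset of a $4$-slice or a $5$-slice. Then $\Omega-I$ is connected and contains a neighbour of every point of $\Omega$.
\end{lemma}

\begin{proof}
(a) Consider an independent set that lies in no slice. Suppose two of its members agree twice, say $(1,1,1)$ and $(1,1,2)$. Then every member has a $1$ in the first or second coordinate. There are members $(a,1,c)$ and $(1,b,c')$ with $a,b\ne1$, and any two such have $c=c'$. So the set lies in a \emph{star}, meaning the set of points that agree at least twice with a fixed point. Suppose instead that any two members agree exactly once. Then no slice contains three members, since a member outside it could not agree with all three. So the set has at most four members.

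Now take a cover of $\Omega$ with no type, or a cover of $\Omega^+$ whose restriction has neither type $4$ nor type $5$. Suppose $r$ of its sets lie in no slice. For each other set, delete a slice containing it. A nonempty box remains and is covered by the $r$ sets, so $r\ge1$. Shrink the box until its side lengths sum to $\sigma=7+r$ for $\Omega$, or $\sigma=10+r$ for $\Omega^+$. Each of the $r$ sets covers at most $\sigma-2$ of its points. The following table compares the least possible volume with $r(\sigma-2)$.
\[\begin{array}{c|ccccc}
r&1&2&3&4&5\\\hline
\Omega&10>6&15>14&20<24&40>36&60>50\\
\Omega^+&24>9&30>20&60>33&90>48&120>65
\end{array}\]
In the one remaining case, all boxes other than $1\times4\times5$ have volume at least $30$. On a $1\times4\times5$ box, each of the three sets lies in the union of a row and a column, so they do not cover it. This is a contradiction.

For uniqueness, note that a cover of type $5$ consists of the $5$-slices, and so has no other type. In a cover of types $3$ and $4$, two of the sets are each matched to both a $3$-slice and a $4$-slice. The rest of these two $4$-slices contains an edge. But it must lie in the one set not matched to a $4$-slice, which is impossible.

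(b) Removing the whole slice leaves a box $[3]\times[3]\times[m]$ with $m\ge4$, up to the order of the coordinates. Every point of $\Omega$ has two adjacent neighbours in this box. So it suffices to show that the box stays connected when an independent set is removed.

Let $\tau$ be a triangle of $[3]\times[3]$. The triangles in $\tau\times[m]$ cover it and are linked through common edges, and each edge keeps an end. So what remains of $\tau\times[m]$ is connected. The six triangles and nine points of $[3]\times[3]$ are incident like the vertices and edges of $K_{3,3}$. The points whose whole fibre is removed form a matching in this $K_{3,3}$, and removing a matching leaves it connected.
\end{proof}

Fix $\alpha\ll1/h\ll1$. A \emph{chain} consists of $m$ copies of $\Omega$, called \emph{layers} and indexed by $[m]$. Two of its vertices are adjacent if they are adjacent as points of $\Omega$ and their layer indices differ by at most $2$. Its first layer is extended to a copy of $\Omega^+$. To each layer we attach $h$ new vertices, called \emph{pendants}. The layer has lists $\Lambda_3=\{3\}$, $\Lambda_4\subseteq[4]$ and $\Lambda_5\subseteq[5]$, and its pendants are joined to those of its vertices $\omega$ that have $\pi_k(\omega)\notin\Lambda_k$ for $k=3,4,5$. The lists are constant on each of a bounded number of intervals of layers, and asymptotically
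\begin{align*}
\Lambda_4&=\{1\},\{2\},\{3\},\{4\},\{1,4\},\{2,4\},\{3,4\}&&\text{in the ratio }33:33:29:17:8:8:12,\\
\Lambda_5&=\{1,2\},\{1,3\},\{1,4\},\{1,5\}&&\text{in the ratio }5:3:3:3.
\end{align*}
Let $H_m$ be obtained from two chains by identifying the copies of $I_0=[3]\times[4]\times[2]$ in their first layers. It has bounded degree and bounded bandwidth.

\begin{lemma}\label{lem:threshold}
Let $\eps>0$, let $n$ be large, and let $m$ be maximal with $|H_m|\le(1-\eps)n$. Then every $n$-vertex graph of minimum degree at least $(5/7-\alpha)n$ contains $H_m$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $\eps$ tend to $0$ slowly in Lemma~\ref{lem:threshold}, and add $o(n)$ isolated vertices to $H_m$. This gives an $n$-vertex graph $H$ with $\delta^*(H)\le(5/7-\alpha)n+1$.

Let $G-v$ consist of independent sets $A_1,A_2$ of size $4n/14+O(1)$ and $B^s_3,B^s_4,B^s_5$ of size $n/14+O(1)$, for $s=1,2$. Call $B^s=B^s_3\cup B^s_4\cup B^s_5$ a \emph{side}. Include all edges between different sets, except those between the two sides. Join $v$ to $A_1\cup A_2\cup B^1_3\cup B^2_3$. Then $\delta(G)=5n/7-O(1)$. Colouring each set by its subscript, and $v$ by $4$, is a proper $5$-colouring.

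Suppose an embedding of $H$ sends $x$ to $v$, where $x$ is neither isolated nor in a copy of $\Omega^+$. Pull the colouring back to $H$. Consider two layers of a chain whose indices differ by at most $2$. The points that have a given colour in at least one of them form an independent set, so the two layers together give a cover of $\Omega$. By Lemma~\ref{lem:type}(a), all layers of a chain therefore have the same type, which is $4$ or $5$. In particular, in each of these covers one of the colours $1,2$ is confined to a $4$-slice or a $5$-slice. By Lemma~\ref{lem:type}(b), the vertices of colours $3,4,5$ in the two layers induce a connected graph. Ignore the layer containing $x$, if there is one. In the other layers of a chain, all vertices of colours $3,4,5$ are then mapped to a single side.

The neighbourhood of a pendant with $|\Lambda_4|=1$ is a $2\times3\times3$ box. It contains an edge outside any given $4$-slice or $5$-slice, and hence a vertex of colour $3$, $4$ or $5$. If both chains used the same side, then the other side could receive only pendants with $|\Lambda_4|=2$ and $o(n)$ further vertices. This is impossible, as $1/5<3/14$.

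So the chains use different sides, and $I_0$ has only the colours $1$ and $2$. Since $I_0$ contains an edge outside any $4$-slice, both chains have type $5$. Consequently, in every layer the slices $\pi_5=3,4,5$ have the colours $3,4,5$ in some order. The vertex $x$ has neighbours in at least two of these slices, so it has a neighbour of colour $4$ or $5$. But $v$ has none. This contradiction proves the theorem, with $\alpha/2$ in place of $\alpha$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:threshold}}

Let $\eps'\ll\eps,\alpha$. The degree form of the regularity lemma~\cite{KS} gives a large but bounded even number $t$ of disjoint clusters of equal size, covering all but $\eps n/2$ vertices, such that the graph $R$ of $(\eps',\alpha/4)$-dense pairs has $\delta(R)\ge(5/7-2\alpha)t$. By Lemma~\ref{lem:almost} with $M=V(H_m)$, it suffices to find a homomorphism $H_m\to R$ whose fibres have size $(1+o(1))|H_m|/t$. We measure sets in $R$ in \emph{units} of $t/14$. Each vertex has at most $4+28\alpha$ units of non-neighbours, counting itself.

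\paragraph{Mapping one chain.}
An ordered $k$-clique is \emph{reachable} from another if it is obtained by changing one entry at a time, always keeping a clique. Fix $k\in\{3,4,5\}$, a starting clique, a set $V'\subseteq V(R)$ with a partition $V_1,\dots,V_k$, and a family $\cK$ of reachable cliques inside $V'$. Suppose that:
\begin{enumerate}[label=\textbf{C\arabic*}]
\item each $u\in V_i$ is the $i$th entry of a member of $\cK$;
\item each entry of each member of $\cK$ can be changed in at least $t/20$ ways within $\cK$;
\item if $k=3$, then $V_3=V'$; if $k=4$, then $V'=V(R)$ and $4+28\alpha\ge|V_1|\ge\dots\ge|V_4|$; if $k=5$, then the sizes of $V_1,\dots,V_5$ are within $1/100$ of $2,2,1,1,1$.
\end{enumerate}
We show that a chain, without the extension to $\Omega^+$, then has a homomorphism to $R$ that is asymptotically uniform on $V'$ and maps the first layer to the starting clique by $\pi_k$.

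For $u\in V_i$, take the clique from \textbf{C1} and change each other entry in turn uniformly at random within $\cK$. The resulting clique $K_u$ contains any given vertex other than $u$ with probability at most $80/t$. A layer with $i\in\Lambda_k$ can be mapped onto $K_u$ by $\pi_k$, with its pendants sent to $u$. This puts $h+60/k$ vertices on $u$, and in expectation at most $1600/t$ on each other vertex. To obtain a uniform load we must therefore solve $(\mathrm{Id}+M)z=\mathbf 1$, where $M$ is a nonnegative matrix with row sums at most $1600/h$. The solution has $z(u)=1+O(1/h)$.

We need to choose an element of $\Lambda_k$ for each layer, so that $i$ is chosen with frequency proportional to $\sum_{u\in V_i}z(u)$. For $k=3$ this is immediate. For $k=4$, the lists allow any frequencies of $1,2,3$ in $[33,41]/140$, $[33,41]/140$ and $[29,41]/140$. By \textbf{C3}, the required ones lie within $O(1/h)$ of $[35,40]/140$, $[100/3,40]/140$ and $[30,40]/140$. For $k=5$, the lists allow any frequencies of $2,3,4,5$ up to $5/14,3/14,3/14,3/14$, which again suffices.

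Now cut the chain into a bounded number of intervals of suitable lengths, each using one vertex $u$ and one value of $K_u$. Pass from the starting clique to the first of these cliques, and from each to the next, by changing one entry every two layers. During a transition, send pendants to an entry indexed by $\Lambda_k$. The transitions use a bounded number of layers, so this is the required homomorphism.

\paragraph{Finding the cliques.}
We use the following observation. Suppose that every clique of size less than $k$ has a common neighbour, and every clique of size at most $k-2$, including the empty one, has a connected common neighbourhood. Then any two $k$-cliques containing a clique $J$ are linked, as unordered sets, by single changes outside $J$. To see this when $|J|\le k-2$, join a vertex of the first to a vertex of the second by a path in the common neighbourhood of $J$. Extend $J$ and each edge of the path to a $k$-clique, and use induction on $k-|J|$.

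In $R$, any three vertices have more than $t/10$ common neighbours. Also, $R$ and all its vertex neighbourhoods are connected. Unless stated otherwise, both chains use the same starting clique, $V'=V(R)$, and the family $\cK$ of all reachable cliques. For $k=4,5$, the map $\pi_k$ extends to $\Omega^+$.

\smallskip\noindent\emph{Case 1: $R$ contains $K_6$.}
Take $k=3$, and map both copies of $\Omega^+$ to this $K_6$ by the first coordinate. All orderings of the starting triangle are reachable inside the $K_6$. By the observation, all ordered triangles are reachable, so we can take $V_3=V(R)$.

\smallskip\noindent\emph{Case 2: every edge has a connected common neighbourhood.}
Take $k=4$ and any starting clique $(a_1,\dots,a_4)$. Let $u$ be a vertex, and let $J$ be its set of neighbours in this clique. If $|J|\le3$, the observation gives a reachable clique with $u$ in a position $i$ such that $a_i\notin J$. Put $u$ in $V_i$. So far $V_i$ contains only non-neighbours of $a_i$. Vertices with $|J|=4$ can take any position, and we distribute them while keeping $|V_i|\le4+28\alpha$. Reordering the starting clique gives \textbf{C3}.

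\smallskip\noindent\emph{Case 3: $R$ is $K_6$-free, and some edge has a disconnected common neighbourhood $B$.}
Split $B$ into two nonempty sides $B^1,B^2$ with no edges between them. We have $|B|\ge6-56\alpha$. Each side is $K_4$-free with minimum degree at least $|B|-4-28\alpha$, so Tur\'an's theorem gives $|B^s|\ge\frac32(|B|-4-28\alpha)$. Hence $|B^s|=3+O(\alpha)$. By the Andr\'asfai--Erd\H os--S\'os theorem~\cite{AES}, a $K_{r+1}$-free graph of order $N$ and minimum degree greater than $\frac{3r-4}{3r-1}N$ is $r$-partite. So $B^s$ splits into independent sets $B^s_3,B^s_4,B^s_5$, each of size $1+O(\alpha)$.

A vertex of $B$ misses its own set and the other side, so it misses only $O(\alpha)$ further units. Thus all but $O(\sqrt\alpha)$ units of vertices outside $B$ miss at most $\sqrt\alpha$ units of $B$. These vertices span no triangle, since $R$ is $K_6$-free. By the same theorem they form two independent sets $A_1,A_2$, each of size $4+O(\sqrt\alpha)$. We now have eight sets that follow the pattern of $G-v$ up to an error $\rho=O(\sqrt\alpha)$. That is, their sizes are correct up to $\rho$, at most $\rho$ units are left over, and each of their vertices misses at most $\rho$ units of its intended neighbours.

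A \emph{transversal} is a $5$-clique with one vertex in each of $A_1,A_2,B_3^s,B_4^s,B_5^s$, for some $s$. Two transversals on the same side are reachable from each other. Indeed, we can greedily choose a third whose entries are adjacent to the entries of both in all other positions.

Say that a leftover vertex $u$ \emph{sees} one of the eight sets if it has at least $10\rho$ units of neighbours there. Call $u$ a \emph{bridge} if it sees $A_1$, $A_2$ and a set on each side. If $u$ is not a bridge, there are two possibilities. Either it does not see some $A_i$, or it sees nothing on one side and, as $R$ is $K_6$-free, fails to see some $B^s_i$ on the other. In both cases it misses $4-O(\rho)$ units in those sets, so it misses only $O(\rho)$ units elsewhere. Add $u$ to $A_i$ or $B_i^s$, respectively. All errors remain $O(\rho)$, so the statement about transversals still holds.

Suppose there is no bridge. Take $k=5$. Split each $A_i$ into nearly equal parts $A_i^1,A_i^2$, so that $A_1^s\cup A_2^s\cup B^s$ has exactly $t/2$ vertices. Chain $s$ uses this set as $V'$, and the transversals inside it as $\cK$. As starting cliques, take a transversal on each side with the same first two entries. The two maps then agree on $I_0$.

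Finally, suppose there is a bridge $u$. Take $k=4$. All ordered $4$-cliques contained in transversals of one side are reachable from each other. The sides are linked by cliques $a_1a_2b^1u$ and $a_1a_2ub^2$, with $a_i\in A_i$ and $b^s\in B^s$. Every vertex of $R$ is adjacent to three vertices of some transversal, so it can take any position in a reachable clique. Thus any equitable partition of $V(R)$, with its parts in order of decreasing size, satisfies \textbf{C1}--\textbf{C3}. \qed

\appendix
\section{A spread blow-up lemma}\label{app}

As in~\cite{KSS,NP,ABKN}, we finish the embedding with a perfect matching. The next lemma is a version for dense pairs of a result in~\cite{PSSS} on super-regular pairs.

\begin{lemma}\label{lem:match}
Let $1/q\ll1/C\ll\gamma,d$. In a $(\gamma,d)$-dense bipartite graph with parts of size $q$ and minimum degree at least $4\gamma q$, perfect matchings exist, and a uniformly random one contains any $s$ given edges with probability at most $(C/q)^s$.
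\end{lemma}

\begin{proof}
Take a matching that misses at most $\gamma q$ vertices on each side, and uncovered vertices $x,u$ on opposite sides. The partners of the neighbours of $x$, and the partners of the neighbours of $u$, form two sets of size at least $3\gamma q$. By density, there are at least $d\gamma^2q^2$ augmenting paths of length $5$ from $x$ to $u$.

Let $p_j$ count the matchings of size $j$. We claim that $p_{j+1}\ge d\gamma^2(q-j)^2p_j/q$. If $q-j\le\gamma q$, use the augmenting paths; each larger matching arises at most $q^3$ times. Otherwise add one of the at least $d(q-j)^2$ edges between uncovered vertices. Hence $p_q\ge(cq)^q$, where $c=d\gamma^2/e^2$. For $s>\gamma q$, the required probability is at most $q^{q-s}/p_q\le(c^{-1/\gamma}/q)^s$.

For $s\le\gamma q$, take a perfect matching containing $e_1,\dots,e_s$. Delete these edges, augment between the ends of $e_s$, and restore $e_1,\dots,e_{s-1}$. Each resulting matching arises at most $q$ times. So, conditional on $e_1,\dots,e_{s-1}$, the edge $e_s$ appears with probability at most $1/(d\gamma^2q)$.
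\end{proof}

\subsection{Proof of Lemma~\ref{lem:blowup}}

Choose $\eps\ll\gamma\ll\lambda_1\ll\kappa\ll\lambda_2\ll\beta,1/\Delta$, and put $\eta=\lambda_2/8$.

\paragraph{Preparation.}
For $u\in V_i$, let $X_u\subseteq X_i$ be the set of vertices that $u$ fits. There are at most $t2^t$ distinct sets $X_u$. Apply Lemma~\ref{lem:scatter} to these sets and the $X_i$, once with $\lambda_1$ and once with $\lambda_2$, to obtain $Q_1$ and $Q_2$. Remove from $Q_2$ all vertices within distance $5$ of $Q_1$. Remove from both sets all restricted vertices and their neighbours, and put $Q=Q_1\cup Q_2$. Then $|Q\cap X_i|\ge\lambda_2|V_i|/3$. For $u\in V_i$, let $Q_u$ consist of the $x\in Q_1\cap X_u$ such that $|V_y|\ge\sqrt{|V_i|}$ for all $y\in N_H(x)$. The last condition excludes at most $t\Delta\sqrt{|V_i|}$ vertices, so $|Q_u|\ge\lambda_1|V_i|/5$.

Choose sets $W_i\subseteq V_i$ of size $\lceil\eta|V_i|\rceil$ so that
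\[|L_z\cap W_z|\ge\beta\eta|V_z|/2\quad\text{and}\quad\deg(u,W_y)\ge\beta\eta|V_y|/2\]
for all $z\in V(H)$, all $u$, and all $y\in N_H(Q_u)$. Random sets work by Chernoff's bound, since at most $|V_i|+t|V_i|^2$ distinct conditions involve $W_i$.

\paragraph{Embedding $H-Q$.}
Let $Y$ consist of $N_H(Q_1)$ and the restricted vertices, so $|Y\cap X_i|\le2\sqrt{\lambda_1}|V_i|$. Embed $M=V(H)\setminus(Q\cup Y)$ using Lemma~\ref{lem:almost}, with $V_i'=V_i\setminus W_i$ and $T_z=L_z\cap W_z$.

For an unembedded vertex $z$, let $C(z)$ be the set of vertices in $T_z$ adjacent to the images of all its embedded neighbours. Embed $Y$ one vertex at a time, taking first the sets $N_H(x)$, $x\in Q_1$, one after another, and then the restricted vertices. Map $y$ to a uniformly random unused vertex of $C(y)$ that has at least $\beta|C(z)|$ neighbours in $C(z)$ for every unembedded $z\in N_H(y)$. Throughout, $|C(z)|\ge\beta^\Delta|T_z|\ge2\kappa|V_z|$, so there are always at least $\kappa|V_y|$ choices.

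The resulting embedding $\phi$ of $H-Q$ has relative spread $1/\kappa$. Consider $r$ events determined by the restrictions of $\phi$ to disjoint sets of size at most $\Delta^2$, each holding for at most a $\Delta^2\eps$ fraction of the possible maps. They all occur with probability at most
\begin{equation}\label{eq:many}
(\Delta^2\eps\kappa^{-\Delta^2})^r\le\eps^{r/2}.
\end{equation}

\paragraph{Embedding $Q$.}
Let $\mathcal B_i$ be the bipartite graph between $Q\cap X_i$ and the unused vertices of $V_i$, in which $x$ is joined to $u$ if $\phi(N_H(x))\subseteq N_G(u)$. Its parts have the same size $q\ge\lambda_2|V_i|/3$, and every $x$ has degree at least $\kappa|V_i|$. We show that, except with probability exponentially small in $|V_i|$, it satisfies the hypotheses of Lemma~\ref{lem:match}.

By~\eqref{eq:bad} and~\eqref{eq:many}, the following fails with probability at most $4^{|V_i|}\eps^{\gamma q/4}$: for every $T\subseteq V_i$ with $|T|\ge\gamma q$, fewer than $\gamma q/2$ vertices $x\in Q\cap X_i$ have $\phi|_{N_H(x)}$ bad for $T$. When it holds, $\mathcal B_i$ is $(\gamma,\beta^\Delta/2)$-dense.

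Now fix $u\in V_i$. Call $x\in Q_u$ \emph{promising} if, for each $y\in N_H(x)$, the map $\phi|_{N_H(y)\cap M}$ is not bad for $N_G(u)\cap W_y$. By~\eqref{eq:bad} and~\eqref{eq:many}, at least $\lambda_1|V_i|/10$ vertices are promising, except with probability at most $2^{|V_i|}\eps^{\lambda_1|V_i|/20}$.

Let $x$ be promising. When the turn of $N_H(x)$ comes, the embedded neighbours of its vertices all lie in $M$. Call a choice for $y\in N_H(x)$ successful if it lies in $N_G(u)$ and keeps at least a $\beta$ fraction of $C(y')\cap N_G(u)$ for every unembedded $y'\in N_H(x)$. As long as the earlier choices in $N_H(x)$ were successful, $|C(y)\cap N_G(u)|\ge2\kappa|V_y|$, and at least $\kappa|V_y|$ of the available choices are successful. So, conditional on the past, $\phi(N_H(x))\subseteq N_G(u)$ with probability at least $\kappa^\Delta$. By Chernoff's bound, this happens for at least $4\gamma|V_i|$ vertices $x$, except with exponentially small probability. A union bound over $u\in V_i$ gives the minimum degree condition.

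Since $1/m\ll1/t$, all the $\mathcal B_i$ satisfy the hypotheses of Lemma~\ref{lem:match} with probability at least $1/2$. Conditioning on this at most doubles the relative spread. Completing $\phi$ by independent uniformly random perfect matchings of the $\mathcal B_i$ gives the required embedding. \qed

\end{document}
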